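\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\title{Gradient maps and volume of tubes of singular algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with smaller constants, of the bounds of Basu and
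Lerario for the volume of the $\eps$--neighborhood of an arbitrary real
algebraic set in $\R^n$ or in $S^n$. We cover the neighborhood by the image
of one explicit smooth map of $\R^n$, and we integrate its Jacobian using a
Gaussian identity and B\'ezout's inequality. The proof needs no smooth
approximation of the set, no tube formula and no kinematic formula. It applies
to a point drawn from any convex body, and this makes the spherical bound a
corollary of the euclidean one.
\end{abstract}

\maketitle

\section{Introduction}
How likely is a random point of a ball of radius $\sigma$ to fall within
distance $\eps$ of a real algebraic set $Z$? This paper is about answers that
depend only on the ambient dimension $n$, on a bound $m$ for the dimension of
$Z$, and on a bound $\delta$ for the degrees of its equations. We assume
throughout that $\delta\geq1$ and $0\leq m<n$, the other cases being trivial.

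The question arises in the probabilistic analysis of condition numbers
\cite{BuCu}. Wongkew \cite{Wongkew} answered it up to unspecified constants
depending on $n$. Explicit bounds were found by B\"urgisser, Cucker and Lotz
\cite{BCL} for hypersurfaces of the sphere, by Lotz \cite{Lotz} for smooth
complete intersections in $\R^n$, and by Basu and Lerario \cite{BL} in
general. The essential feature of these bounds is that, in fixed codimension,
the coefficient of $\eps^{n-m}$ is polynomial in $n$. Our purpose is to give
a simple proof of the theorems of \cite{BL}. We obtain the euclidean one in
the following form (Theorem \ref{thm:affine} is a more precise version).

\begin{theorem}\label{thm:affineintro}
Let $Z\subset\R^n$ be the common zero set of finitely many polynomials of
degree at most $\delta$, with $\dim_\R Z\leq m$. Let $x$ be uniformly
distributed in a ball $B(p,\sigma)\subset\R^n$. For all $\eps>0$,
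\begin{equation}\label{eq:affineintro}
\PP\left(\dist(x,Z)\leq\eps\right)\leq
\binom{n}{m}\left(\frac{(2\delta-1)\eps}{\sigma}\right)^{n-m}
\left(1+\frac{2\delta\eps}{\sigma}\right)^m .
\end{equation}
When $2\delta m\eps\leq\sigma$, the last factor is at most $e$.
\end{theorem}

Since $\binom nm\leq n^{n-m}$, this implies both assertions of
\cite[Theorem 1.1]{BL}, where the right hand side is
$4(4n\delta\eps/\sigma)^{n-m}(1+(4\delta+1)\eps/\sigma)^m$.

The proof in \cite{BL} approximates $Z$ by smooth complete intersections of
dimension $m$, constructed from polar varieties over a field of Puiseux series
\cite{BaroneBasu}. It then applies the theorem of Lotz, which rests in turn
on Weyl's tube formula, a kinematic formula for curvature integrals, and degree
bounds for Gauss maps. Here we work instead with the map
\[
\Phi(z)=z+\eps\,\frac{\nabla f(z)}{\sqrt{1+\|\nabla f(z)\|^2}},
\]
where $f$ is a large multiple of the sum of the squares of the equations of
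$Z$. A thin sublevel set $K$ of $f$ is mapped by $\Phi$ onto a set covering the
tube. The coefficient of $\eps^k$ in the Jacobian of $\Phi$ is an average of
Jacobians of \emph{polynomial} maps in $k$ variables. So B\'ezout's inequality
bounds its integral by the mean volume of the $(n-k)$--dimensional projections
of $K$. The dimension of $Z$ enters only at the end: as $K$ shrinks to $Z$,
the terms with $n-k>m$ disappear, because the corresponding projections of $Z$
are null sets.

\begin{remark}
Several ideas are borrowed. The plan of expanding a Jacobian in powers of
$\eps$ and bounding each coefficient by slicing and B\'ezout's inequality is
that of \cite{BCL,Lotz}. As in the work of Lezeau and Lotz on Pfaffian
hypersurfaces \cite[Section 3.2]{LL}, enlarging the ball by $\eps$ spares us a
boundary term. Lemma \ref{lemma:cover} is the contact argument familiar from
Alexandrov--Bakelman--Pucci estimates (see e.g.\ \cite{Savin}). Lemma
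\ref{lemma:gauss} is a Cauchy--Binet identity in expectation, suggested by the
link between random determinants and zonoids \cite{Vitale}; related averaging
formulas for Hessians of convex functions are in \cite{CLM}.

There are also elementary approaches through covering numbers, notably that of
Zhang and Kileel \cite{ZK}, who simplify and improve the estimates of
\cite{YC}. They apply to more general sets, but the resulting constants for
tubes are at least exponential in $n$ even in codimension one, so they do not
recover the theorems of \cite{BL}.
\end{remark}

In \cite{BL} the sphere requires a separate development of the integral
geometry. Our euclidean estimate holds for every convex body, and applying it
to a sector of the unit ball gives the next result. Distances and balls in
$S^n$ are geodesic.

\begin{theorem}\label{thm:sphere}
Let $Z\subset S^n$ be the common zero set of finitely many homogeneous
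polynomials of degree at most $\delta$, with $\dim_\R Z\leq m$. Let $x$ be
uniformly distributed in a ball $B(p,\sigma)\subset S^n$, with
$0<\sigma<\pi$. For all $0<\eps\leq\frac\pi2$,
\begin{equation}\label{eq:sphere}
\PP\left(\dist(x,Z)\leq\eps\right)\leq
2\binom{n+1}{n-m}\left(\frac{4\delta\sin\eps}{\sin\sigma}\right)^{n-m}
\left(1+\frac{4\delta\sin\eps}{\sin\sigma}\right)^{m}.
\end{equation}
When $4\delta m\sin\eps\leq\sin\sigma$, the last factor is at most $e$.
\end{theorem}

Since $\binom{n+1}{n-m}\leq(2n)^{n-m}$, this implies
\cite[Theorems 1.3 and 4.20]{BL}. The sharper of those two bounds is
\[
2\left(1+\frac{\vol(S^n)}{2}\right)
\left(\frac{8n\delta\sin\eps}{\sin\sigma}\right)^{n-m}
\left(1+(8n\delta+8\delta+1)\frac{\sin\eps}{\sin\sigma}\right)^m .
\]
(The range $\eps\leq\frac\pi2$ is the one treated in the proof in \cite{BL}.
Some restriction is necessary, as the bound vanishes at $\eps=\pi$.)

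\subsection{Conic condition numbers in high codimension}
For $a,b\in S^n$ put $\mathrm{d}_{\sin}(a,b):=\sin\dist(a,b)$, and let
$B_{\sin}(a,u):=\{\mathrm{d}_{\sin}(a,\cdot)\leq u\}$. A set
$\Sigma=-\Sigma\subset S^n$ of ill--posed inputs determines the conic
condition number $\mathscr{C}(x):=1/\mathrm{d}_{\sin}(x,\Sigma)$. Theorem
\ref{thm:sphere} yields the following sharper form of \cite[Theorem 1.5]{BL},
the solution of \cite[Problem 17]{BuCu}.

\begin{theorem}\label{thm:ill}
Suppose that $\Sigma\subseteq Z$, with $Z$ as in Theorem \ref{thm:sphere}.
Let $a\in S^n$, $0<u\leq1$, and let $x$ be uniformly distributed in
$B_{\sin}(a,u)$. For every $t>0$ with $ut\geq4\delta m$,
\[
\PP\left(\mathscr{C}(x)\geq t\right)\leq
2e\binom{n+1}{n-m}\left(\frac{4\delta}{ut}\right)^{n-m}.
\]
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:gradient} bounds the volume of a tube in terms of the
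projections of $Z$ (Theorem \ref{thm:steiner}). Section \ref{sec:affine}
estimates these projections and proves Theorem \ref{thm:affineintro}. Theorems
\ref{thm:sphere} and \ref{thm:ill} are deduced in Section \ref{sec:spherical}.

\section{Gradient maps}\label{sec:gradient}
\subsection{Preliminaries}
We write $\vol_j$ for $j$--dimensional measure, with $\vol_0$ the counting
measure. Balls are closed, and a convex body is a compact convex set with
nonempty interior. The only results we quote are the following four textbook
facts.

\begin{enumerate}
\item[(A)] \emph{The area formula} \cite[Section 3.3]{EG}. If
$F:\R^k\to\R^k$ is smooth and $h\geq0$ is a Borel function, then
$\int h(s)\,|\det DF(s)|\dd s=\int\sum_{s\in F^{-1}(u)}h(s)\dd u$. In
particular $\vol_k(F(K))\leq\int_K|\det DF|$ for compact $K$.
\item[(B)] \emph{B\'ezout's inequality} \cite[Section 11.5]{BCR}. If the
components of $F:\R^k\to\R^k$ are polynomials of degree at most $d$, then each
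fiber of $F$ has at most $d^k$ points at which $\det DF\neq0$.
\item[(C)] \emph{Dimension} \cite[Section 2.8]{BCR}. Polynomial maps do not
increase the dimension of semialgebraic sets, and a semialgebraic subset of
$\R^j$ of dimension less than $j$ is a null set.
\item[(D)] \emph{Cauchy's projection formula} \cite[Chapter 5]{Schneider}. Let
$C\subset\R^j$ be a convex body with outer unit normal $\nu$, and let $C'$ be
its orthogonal projection to $g^\perp$, where $g\neq0$. Then
$\|g\|\vol_{j-1}(C')=\frac12\int_{\partial C}|\langle g,\nu\rangle|$.
\end{enumerate}

\begin{notation}
For an $n\times n$ matrix $M$ we let $\psi_k(M)$ be the sum of its principal
minors of order $k$, so that
$\det(\mathbf{1}+\eps M)=\sum_{k=0}^n\eps^k\psi_k(M)$. We define
$N:\R^n\to\R^n$ by
\[
N(v):=\frac{v}{\sqrt{1+\|v\|^2}}.
\]
For $1\leq k\leq n$, we denote by $G$ a random $n\times k$ matrix whose
columns $g_1,\ldots,g_k$ are independent standard Gaussian vectors. It has
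rank $k$ almost surely. We set $|G|:=\det(G^TG)^{1/2}$, and $\pi_G$ is the
orthogonal projection onto $(\im G)^\perp$.
\end{notation}

\begin{definition}\label{def:w}
For a compact set $K\subset\R^n$, put $w_0(K):=\vol_n(K)$ and
\[
w_k(K):=\frac{(2\pi)^{k/2}}{k!}\,\E\Big[\,|G|\,\vol_{n-k}(\pi_GK)\Big],
\qquad 1\leq k\leq n.
\]
\end{definition}

These numbers are finite and monotone in $K$. If compact sets $K_j$ decrease to
$K$, then $\pi_GK_j$ decreases to $\pi_GK$ by compactness, and so
$w_k(K_j)\to w_k(K)$ by dominated convergence.

\subsection{Covering the tube}
We raise a ball of radius $\eps$ in $\R^{n+1}$, with center on the vertical
line through $x$, until it touches the graph of $f$.

\begin{lemma}\label{lemma:cover}
Let $f:\R^n\to[0,\infty)$ be smooth and suppose that
$\dist(x,f^{-1}(0))<\eps$. Then there is $z\in B(x,\eps)$ with
$f(z)\leq\eps$ and $x=z+\eps N(\nabla f(z))$.
\end{lemma}
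\begin{proof}
Put $r(z):=\sqrt{\eps^2-\|x-z\|^2}$ and let $z$ minimize $f-r$ on $B(x,\eps)$.
The function $f-r$ is nonnegative on the boundary, and negative at a zero of
$f$ in the interior. Hence $z$ is an interior point and $f(z)<r(z)\leq\eps$.
At $z$ we have $\nabla f=\nabla r=(x-z)/r$. Therefore
$1+\|\nabla f\|^2=\eps^2/r^2$, and $N(\nabla f(z))=(x-z)/\eps$.
\end{proof}

\subsection{Integrating the Jacobian}
The map $N$ is not polynomial, but a Gaussian average turns its derivative
into a weight.

\begin{lemma}\label{lemma:gauss}
For every $v\in\R^n$, every $n\times n$ matrix $H$ and $1\leq k\leq n$,
\[
k!\,\psi_k\big(DN(v)\,H\big)=\E\Big[e^{-\|G^Tv\|^2/2}\det(G^THG)\Big].
\]
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis and
$\varphi(g):=e^{-\langle g,v\rangle^2/2}$. For a standard Gaussian vector $g$
we have
\begin{equation}\label{eq:DN}
DN(v)=\E\big[\varphi(g)\,gg^T\big].
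\end{equation}
Indeed, by orthogonal invariance we may take $v=\|v\|e_1$. Then both sides are
diagonal, with first entry $(1+\|v\|^2)^{-3/2}$ and remaining entries
$(1+\|v\|^2)^{-1/2}$.

By \eqref{eq:DN}, the matrix $M:=DN(v)H$ has entries
$M_{ij}=\E[\varphi(g)\langle g,e_i\rangle\,g^THe_j]$. Moreover
$k!\,\psi_k(M)$ is the sum of the determinants
$\det(M_{i_ai_b})_{a,b=1}^k$ over all $(i_1,\dots,i_k)\in\{1,\dots,n\}^k$.
Use the vector $g_a$ to represent the entries of row $a$. By independence and
linearity in each row,
\[
\det(M_{i_ai_b})_{a,b}=\E\Big[\prod_{a=1}^k\varphi(g_a)\cdot
\prod_{b=1}^k\langle g_b,e_{i_b}\rangle\cdot
\det\big(g_a^THe_{i_b}\big)_{a,b}\Big].
\]
Now move the factor $\langle g_b,e_{i_b}\rangle$ into column $b$ and sum over
$i_1,\dots,i_k$. By linearity in each column, the result is
$\E[\prod_a\varphi(g_a)\det(g_a^THg_b)_{a,b}]$, as claimed.
\end{proof}

\begin{proposition}\label{propo:bezout}
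Let $f$ be a polynomial on $\R^n$ of degree at most $d+1$, where $d\geq1$, and
let $K\subset\R^n$ be compact. For $0\leq k\leq n$,
\[
\int_K\big|\psi_k\big(D(N\circ\nabla f)(z)\big)\big|\dd z\leq d^k\,w_k(K).
\]
\end{proposition}
\begin{proof}
For $k=0$ both sides equal $\vol_n(K)$. For $k\geq1$, apply Lemma
\ref{lemma:gauss} with $v=\nabla f(z)$ and $H=\nabla^2f(z)$. The integral is
then at most $\frac1{k!}\E[I(G)]$, where
\[
I(G):=\int_Ke^{-\|G^T\nabla f(z)\|^2/2}\,
\big|\det\big(G^T\nabla^2f(z)\,G\big)\big|\dd z .
\]
Fix $G$ of rank $k$ and write $z=y+Gs$, with $y\in(\im G)^\perp$ and
$s\in\R^k$. Then $\mathrm{d}z=|G|\dd s\dd y$, and $y\in\pi_GK$ whenever
$z\in K$. For fixed $y$, the map $F_y(s):=G^T\nabla f(y+Gs)$ from $\R^k$ to
$\R^k$ is polynomial of degree at most $d$, and its derivative is
$G^T\nabla^2f(y+Gs)\,G$. Applying (A) on the set $\{\det DF_y\neq0\}$, and
then (B), we get
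\[
\int_{\R^k}e^{-\|F_y(s)\|^2/2}\,|\det DF_y(s)|\dd s
\leq d^k\int_{\R^k}e^{-\|u\|^2/2}\dd u=d^k(2\pi)^{k/2}.
\]
Integration over $y\in\pi_GK$ gives
$I(G)\leq d^k(2\pi)^{k/2}|G|\vol_{n-k}(\pi_GK)$. It remains to take
expectations.
\end{proof}

\subsection{Tubes and projections}
The two previous subsections combine into an inequality of Steiner type.

\begin{theorem}\label{thm:steiner}
Let $Z\subset\R^n$ be the common zero set of polynomials $P_1,\dots,P_\ell$ of
degree at most $\delta$. Let $C\subset\R^n$ be compact, $\eps>0$ and
$C_\eps:=C+B(0,\eps)$. Then
\[
\vol_n\{x\in C\mid\dist(x,Z)<\eps\}\leq
\sum_{k=0}^n\big((2\delta-1)\eps\big)^k\,w_k(Z\cap C_\eps).
\]
\end{theorem}
\begin{proof}
For an integer $j\geq1$ let
\[
f_j:=j\,(P_1^2+\dots+P_\ell^2),\qquad
K_j:=\{z\in C_\eps\mid f_j(z)\leq\eps\},\qquad
\Phi_j:=\mathrm{id}+\eps\,N\circ\nabla f_j .
\]
By Lemma \ref{lemma:cover}, the set in the statement lies in $\Phi_j(K_j)$.
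By (A) and Proposition \ref{propo:bezout} with $d=2\delta-1$, its volume is at
most
\[
\int_{K_j}\big|\det\big(\mathbf{1}+\eps D(N\circ\nabla f_j)\big)\big|
\leq\sum_{k=0}^n\eps^k(2\delta-1)^k\,w_k(K_j).
\]
As $j\to\infty$ the compact sets $K_j$ decrease to $Z\cap C_\eps$, and so
$w_k(K_j)\to w_k(Z\cap C_\eps)$.
\end{proof}

\section{The affine case}\label{sec:affine}
We need an upper bound for $w_k$ on convex bodies. It is a classical inequality
for quermassintegrals, and we include its proof.

\begin{lemma}\label{lemma:convex}
If a convex body $C\subset\R^n$ contains a ball of radius $\rho$, then
$w_k(C)\leq\binom nk\rho^{-k}\vol_n(C)$ for $0\leq k\leq n$.
\end{lemma}
\begin{proof}
We may assume that the ball is centered at the origin. Then
$\langle x,\nu(x)\rangle\geq\rho$ on $\partial C$, and the divergence theorem
gives $\rho\vol_{n-1}(\partial C)\leq n\vol_n(C)$. For a standard Gaussian
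vector $g$ we have $\E|\langle g,\nu\rangle|=\sqrt{2/\pi}$, so (D) yields
\begin{equation}\label{eq:cauchy}
\sqrt{2\pi}\;\E\big[\|g\|\vol_{n-1}(\pi_gC)\big]
=\vol_{n-1}(\partial C)\leq\frac n\rho\vol_n(C).
\end{equation}
This is the case $k=1$. For $k\geq2$ write $G=(G',g_k)$ and condition on $G'$.
In the space $L:=(\im G')^\perp$, of dimension $n-k+1$, the vector
$g:=\pi_{G'}g_k$ is standard Gaussian, and $\pi_{G'}C$ is a convex body
containing a ball of radius $\rho$. Furthermore $|G|=|G'|\,\|g\|$ and
$\pi_GC=\pi_g(\pi_{G'}C)$. Applying \eqref{eq:cauchy} in $L$ and averaging
over $G'$, we find
\[
w_k(C)\leq\frac{n-k+1}{k\rho}\,w_{k-1}(C),
\]
and the lemma follows by induction.
\end{proof}

Theorem \ref{thm:affineintro} is the case $C=B(p,\sigma)$, $\rho=\sigma$ of the
next result. In that case \eqref{eq:affine} also improves, term by term, the
detailed estimate of \cite[Theorem 3.2]{BL}, which has $4\delta$ in place of
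$2\delta-1$ and an extra factor $4$.

\begin{theorem}\label{thm:affine}
Let $Z\subset\R^n$ be as in Theorem \ref{thm:affineintro}, and let $x$ be
uniformly distributed in a convex body $C\subset\R^n$ that contains a ball of
radius $\rho$. For all $\eps>0$,
\begin{align}
\PP\left(\dist(x,Z)\leq\eps\right)
&\leq\sum_{k=n-m}^n\binom nk\left(\frac{(2\delta-1)\eps}{\rho}\right)^k
\left(1+\frac\eps\rho\right)^{n-k}\label{eq:affine}\\
&\leq\binom nm\left(\frac{(2\delta-1)\eps}{\rho}\right)^{n-m}
\left(1+\frac{2\delta\eps}{\rho}\right)^m.\label{eq:affine2}
\end{align}
\end{theorem}
\begin{proof}
The bounds are continuous in $\eps$, so it is enough to prove them for the
event $\dist(x,Z)<\eps$. We estimate the terms in Theorem \ref{thm:steiner}.

If $k<n-m$, then $Z$ and its projections to subspaces of dimension $n-k$ are
null sets by (C). Hence $w_k(Z\cap C_\eps)=0$.

For the other terms, translate so that $B(0,\rho)\subseteq C$, and put
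$\lambda:=1+\eps/\rho$. By convexity
$C_\eps\subseteq C+\frac\eps\rho C=\lambda C$. The body $\lambda C$ contains a
ball of radius $\lambda\rho$, so Lemma \ref{lemma:convex} gives
\[
w_k(Z\cap C_\eps)\leq w_k(\lambda C)\leq
\binom nk\rho^{-k}\lambda^{n-k}\vol_n(C).
\]
Dividing by $\vol_n(C)$ proves \eqref{eq:affine}. For \eqref{eq:affine2}, write
$k=n-m+i$ and use the binomial theorem together with
$\binom nk\leq\binom nk\binom ki=\binom nm\binom mi$.
\end{proof}

\section{The spherical case}\label{sec:spherical}
\subsection{Proof of Theorem \ref{thm:sphere}}
Let $\widehat Z\subset\R^{n+1}$ be the zero set of the homogeneous polynomials
that define $Z$. It consists of the lines $\R z$ with $z\in Z$, and possibly
the origin, so $\dim_\R\widehat Z\leq m+1$ by (C). For $0<\|y\|\leq1$,
projecting $y$ to the line through a nearest point of $Z$ shows that
\[
\dist_{S^n}\big(y/\|y\|,Z\big)\leq\eps\quad\Longrightarrow\quad
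\dist_{\R^{n+1}}(y,\widehat Z)\leq\sin\eps .
\]
Put $\tau:=4\delta\sin\eps/\sin\sigma$. We claim that
\begin{equation}\label{eq:claim}
\PP\left(\dist(x,Z)\leq\eps\right)\leq
\binom{n+1}{n-m}\tau^{n-m}(1+\tau)^{m+1}.
\end{equation}

Suppose first that $\sigma\leq\frac\pi2$. The sector
$C:=\{ra\mid 0\leq r\leq1,\ a\in B(p,\sigma)\}$ is then a convex body in
$\R^{n+1}$, and it contains the ball of radius $\rho:=\frac12\sin\sigma$
centered at $\frac12p$. If $y$ is uniform in $C$, then $y/\|y\|$ is uniform in
$B(p,\sigma)$. So \eqref{eq:claim} follows from \eqref{eq:affine2}, applied to
$\widehat Z$ with $(n+1,m+1,\sin\eps)$ in place of $(n,m,\eps)$.

If $\sigma>\frac\pi2$, then $B(p,\sigma)$ has at least half the volume of
$S^n$, and the probability is at most twice the one for a uniform point of
$S^n$. Take for $C$ the unit ball, with $\rho=1$. Since
$2\delta\sin\eps\leq\tau/2$, the same argument gives the bound
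$2\binom{n+1}{n-m}(\tau/2)^{n-m}(1+\tau)^{m+1}$. As $n-m\geq1$, this proves
\eqref{eq:claim} again.

Finally, \eqref{eq:sphere} is trivial when $\tau\geq1$. Otherwise it follows
from \eqref{eq:claim}, because $1+\tau\leq2$.\qed

\subsection{Proof of Theorem \ref{thm:ill}}
For $t<1$ the bound exceeds $1$, so let $t\geq1$. Since $\Sigma\subseteq Z$ and
$Z=-Z$, the inequality $\mathscr{C}(x)\geq t$ implies
$\dist(x,Z)\leq\arcsin(1/t)$. The latter event is invariant under
$x\mapsto-x$, and $B_{\sin}(a,u)$ is the union of the two balls
$B(\pm a,\arcsin u)$, which overlap in a null set. We may therefore take $x$
uniform in $B(a,\arcsin u)$, and apply Theorem \ref{thm:sphere} with
$\sin\sigma=u$ and $\sin\eps=1/t$.\qed

\end{document}
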